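\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}

\title{A Short Proof of the ARMA($k$) Gaussian Feedback Capacity Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Han showed that a non-white stationary Gaussian channel has only one capacity-achieving feedback filter. For autoregressive moving-average noise of order $k$, they described this filter and the feedback capacity by finitely many algebraic conditions. We give a short proof of both theorems, starting only from Kim's expression of the capacity as a supremum. The proof factors the excess of the output spectrum over the water level. This one factorization shows that the feedback-independent part of the input vanishes and that the filter coefficients obey a linear recurrence, after which the formula is read off from a partial fraction expansion. Neither a spectral factorization of the output nor the inner-outer decomposition is needed. As a by-product, the recursive algorithm of Liu and Han converges in norm, without their hypothesis on subsequences.
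\end{abstract}

\section{Introduction}

The subject of this paper is the channel
$$
Y_i=X_i(M,Y_1^{i-1})+Z_i,\qquad i=1,2,\dots.
$$
The encoder knows the message $M$ and the past outputs, and its average power is at most $P>0$. The noise $\{Z_i\}$ is a real, centered, stationary Gaussian process independent of $M$. We assume that its power spectral density $S_Z$ is bounded away from $0$, and write $S_Z=|H|^2$, where $H$ is the canonical spectral factor. The noise is white exactly when $H$ is constant. Throughout, $\int\varphi$ stands for $\int_{-\pi}^{\pi}\varphi(e^{i\theta})\,d\theta/2\pi$.

Cover and Pombra~\cite{cp} expressed the feedback capacity $C_{FB}$ as a limit of finite-dimensional maxima, and Kim~\cite{kim} turned this limit into a single variational problem. To state it, call $C(z)=\sum_{n\ge1}c_nz^n$ a \emph{filter} if the $c_n$ are real and square summable. A \emph{pair} $(C,V)$ consists of a filter and an even integrable function $V\ge0$ on the unit circle, the spectrum of the feedback-independent part of the input. For a pair, put
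$$
f=C+H,\quad S=|f|^2+V,\quad \Pow(C,V)=\int(|C|^2+V),\quad J(C,V)=\int\log S.
$$
Thus $S$ is the output spectrum and $\Pow$ is the input power.

\begin{thm}[Theorem 3.2 of~\cite{kim}]\label{kim}
The feedback capacity is
\begin{equation}\label{sup}
C_{FB}=\frac12\sup_{\Pow(C,V)\le P}J(C,V)-\frac12\int\log S_Z.
\end{equation}
\end{thm}

Kim uses the variable $B=C/H$. The variable $C$ is that of~\cite{lh}, and the two are interchangeable because $1/H$ is bounded and analytic in the unit disk. A pair is \emph{feasible} if $\Pow\le P$, and \emph{optimal} if it also attains the supremum. A filter $C$ is called feasible or optimal when $(C,0)$ is, so an optimal filter is one that achieves $C_{FB}$.

Theorem~\ref{kim} says nothing about the existence or the shape of an optimal pair. Theorem 4.1 of~\cite{kim} asserts much more, namely that an optimal filter exists and is characterized by three conditions. Liu and Han~\cite{lh} took this as their starting point. They proved that the optimal filter is unique for non-white noise, and they proposed an algorithm for it. Their central result, Theorem 3.9 of~\cite{lh}, describes the filter and the capacity explicitly for autoregressive moving-average noise of order $k$ (ARMA($k$)). Its proof establishes a further orthogonality lemma, takes a spectral factorization of the output, and applies the inner-outer decomposition. It then excludes a singular inner factor, shows that a possibly infinite Blaschke product is finite, computes each $c_n$ by a contour integral, and sums the resulting series.

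Derpich and {\O}stergaard~\cite{do} later found a gap in Kim's reduction to $V=0$, which affects his Theorem 4.1. For rational spectra, the reduction has been restored by Fay and Sabag~\cite{fs} through a state-space convex program. It has also been restored by Su, Xu and Han~\cite{sxh}, who build on Kim's existence theorem and necessary conditions. They prove in addition that optimal pairs are unique for non-white noise, and that imposing $V=0$ never changes the supremum in (\ref{sup}). Relying on~\cite{sxh}, Su and Han~\cite{sh} construct a capacity-achieving Schalkwijk--Kailath scheme of order at most $k$ from the inner factor of the optimal $f$. The existing route from (\ref{sup}) to the theorem of Liu and Han therefore has three stages: Kim's existence and optimality theory, the removal of $V$, and the argument of~\cite{lh}.

We replace all three by one lemma on concave maximization, proved in full, and by the identity
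$$
\lambda S-1=f\,(\lambda\overline H-g).
$$
Here $1/\lambda$ is the water level and $g$ is a causal function. The identity holds before $V$ is known to vanish. For ARMA($k$) noise, clearing denominators turns it into a nonzero polynomial $T$ that is a causal multiple of $f$. Because $T$ is nonzero, $V=0$. Because $T$ is a multiple of $f$, it is a denominator for $C(1/z)$.

Several ingredients come from earlier work. The convexity of the problem, and the water-filling and strong orthogonality conditions, are in~\cite{kim}; see also~\cite{le} for the use of duality. Identity (\ref{gap}) below is the computation of Lemma 3.1 of~\cite{lh}, extended to pairs and with its remainder kept. The symmetry argument that makes $T$ a polynomial goes back to Proposition 5.1 of~\cite{kim}, and Proposition 2.3 of~\cite{sxh} uses essentially the same polynomial to remove $V$. Multiplying a primal and a dual extremal function is a classical device for linear extremal problems with rational kernels~\cite[Chapter 8]{duren}. What we add is the factorization above and the use of $T$ as a denominator, which makes the function theory in~\cite{lh} unnecessary.

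Section~\ref{prelim} lists the textbook facts that we use. Section~\ref{main} treats the three results of~\cite{lh} in their original order:
\begin{itemize}
\item Section~\ref{sec-unique} proves the lemma and deduces uniqueness (Theorem~\ref{unique}).
\item Section~\ref{sec-algo} proves convergence of the algorithm (Theorem~\ref{algo}). It is not used afterwards.
\item Section~\ref{sec-arma} proves the ARMA($k$) theorem (Theorem~\ref{arma}). Two factorials in the original statement need correcting when a multiplicity exceeds $2$; see Remark~\ref{compare}.
\end{itemize}
Section~\ref{sec-example} works out the case $k=1$.

\section{Mathematical Preliminaries}\label{prelim}

We write $\D$ for the open unit disk and $\mathcal L_2$ for the square-integrable functions on $\partial\D$. Relations between functions on $\partial\D$ are meant almost everywhere. An integrable function is determined by its Fourier coefficients, and it is \emph{causal} if those of negative index vanish. The causal functions in $\mathcal L_2$ form the space $\mathcal H_2$, which contains $H$.

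By Parseval's identity, a product of two functions in $\mathcal H_2$ is causal, and $\int gC=0$ for every $g\in\mathcal H_2$ and every filter $C$. By partial fractions, a rational function with no pole on $\partial\D$ is causal if and only if it has no pole in $\D$.

\begin{thm}[Jensen's formula]
If $\varphi$ is analytic near $\overline\D$ and $\varphi(0)=1$, then $\int\log|\varphi|=-\sum\log|x|$, where $x$ runs over the zeros of $\varphi$ in $\D$ with multiplicity.
\end{thm}

\begin{thm}[Theorem 2.2 of~\cite{duren}]\label{riesz}
If $\varphi\in\mathcal H_2$ is not the zero function, then $\log|\varphi|$ is integrable. In particular, $\varphi$ cannot vanish on a set of positive measure.
\end{thm}

\begin{thm}[{\cite[Chapter II, Proposition 1.2]{et}, \cite[Section 8.3, Theorem 1]{lu}}]\label{convex}
a) A concave upper semicontinuous function with values in $[-\infty,\infty)$ attains its maximum on a nonempty closed bounded convex subset of a Hilbert space.

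b) Let $J$ be concave and $\Pow$ convex, both real-valued on a convex set $K$, with $\Pow<P$ somewhere on $K$. If $u$ maximizes $J$ subject to $\Pow\le P$, then there is $\lambda\ge0$ such that $u$ maximizes $J-\lambda\Pow$ on $K$ and $\lambda(P-\Pow(u))=0$.
\end{thm}

\section{Main Results}\label{main}

\subsection{Uniqueness of the Optimal Filter}\label{sec-unique}

All three results rest on the next lemma.

\begin{lem}\label{kkt}
An optimal pair exists. A pair $(C,V)$ is optimal if and only if $\Pow(C,V)=P$ and, for some $\lambda>0$,
\begin{gather}
w\triangleq\lambda-1/S\ge0\quad\text{and}\quad wV=0,\label{water}\\
g\triangleq\overline f/S-\lambda\overline C\quad\text{is causal.}\label{orth}
\end{gather}
In that case every pair $(C',V')$, with output spectrum $S'$, satisfies
\begin{equation}\label{gap}
1-\int\frac{S'}{S}=\lambda\bigl(P-\Pow(C',V')\bigr)+\int w\,\bigl(|C'-C|^2+V'\bigr).
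\end{equation}
\end{lem}

Note that (\ref{water}) gives $1/S\le\lambda$ and $|f|/S\le\sqrt\lambda$. Hence $w$ is bounded and $g\in\mathcal L_2$.

\begin{proof}
\emph{Existence.} Describe a pair by $(f,\rho)$, where $\rho=\sqrt S$. The pairs then form a closed convex subset of $\mathcal L_2\times\mathcal L_2$, defined by the conditions that $f-H$ is a filter, $\rho$ is even, and $\rho\ge|f|$. In these coordinates,
$$
\Pow=\int\bigl(\rho^2-2\re(f\overline H)+|H|^2\bigr),\qquad J=2\int\log\rho .
$$
So $\Pow$ is convex and continuous, and $J$ is concave. Fatou's lemma, applied to $\rho-\log\rho\ge0$, shows that $J$ is upper semicontinuous. The feasible set is bounded, since $\int\rho^2\le2\Pow+2\int|H|^2$. It contains the pair $C=V=0$, for which $\Pow=0$ and $J$ is finite. Theorem~\ref{convex}a) now gives an optimal pair.

\emph{Necessity.} Let $(C,V)$ be optimal. Apply Theorem~\ref{convex}b), in the same coordinates, to the pairs with finite $J$. It shows that $(C,V)$ maximizes $J-\lambda\Pow$ over all pairs, for some $\lambda\ge0$. As $J$ is unbounded above, $\lambda>0$, and hence $\Pow(C,V)=P$.

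Keep $C$ fixed. At each point of $\partial\D$, the only maximizer of $\log(|f|^2+v)-\lambda v$ over $v\ge0$ is $\max\{1/\lambda-|f|^2,0\}$. This function is even and bounded, so it equals $V$, which is (\ref{water}).

Now keep $V$ fixed and replace $C$ by $C+tz^n$, with $t$ real and $n\ge1$. This multiplies $S$ by $1+2t\re(z^n\overline f/S)+t^2/S$, whose coefficients are bounded. We may therefore differentiate $J-\lambda\Pow$ under the integral at $t=0$, and we get $\re\int gz^n=0$. The Fourier coefficients of $g$ are real, because $g(\overline z)=\overline{g(z)}$. This gives (\ref{orth}).

\emph{Sufficiency.} Assume the stated conditions and put $D=C'-C$. Expanding $|f+D|^2$ and $|C+D|^2$ gives
$$
\frac{S'-S}{S}-\lambda\bigl(|C'|^2+V'-|C|^2-V\bigr)=2\re(gD)-w\bigl(|D|^2+V'-V\bigr).
$$
Since $\int gD=0$ and $wV=0$, integration yields (\ref{gap}). For a feasible pair $(C',V')$, the inequality $\log x\le x-1$ then gives
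\begin{equation}\label{tangent}
J(C',V')-J(C,V)=\int\log\frac{S'}S\le\int\frac{S'}{S}-1\le0.
\end{equation}
Hence $(C,V)$ is optimal.
\end{proof}

For an optimal pair, the definitions of $w$ and $g$ give
\begin{equation}\label{dual}
w\overline f=\lambda\overline H-g.
\end{equation}
Multiplying by $f$ and using $w|f|^2=wS$, we obtain the factorization announced in the introduction:
\begin{equation}\label{key}
\lambda S-1=wS=f\,(\lambda\overline H-g).
\end{equation}
If $w=0$, then (\ref{dual}) makes $\overline H$ causal along with $H$, so $H$ is constant. Therefore
\begin{equation}\label{nonzero}
\text{for non-white noise, $w>0$ on a set of positive measure.}
\end{equation}

The next theorem is Theorem 3.2 of~\cite{lh} for filters; for pairs, see Proposition 2.1 of~\cite{sxh}.

\begin{thm}\label{unique}
a) All optimal pairs have the same output spectrum.

b) For non-white noise there is exactly one optimal pair. In particular, any two optimal filters coincide.
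\end{thm}

\begin{proof}
If $(C,V)$ and $(C',V')$ are optimal, both inequalities in (\ref{tangent}) are equalities. The first forces $S'=S$. The second, by (\ref{gap}), forces $w|C'-C|^2=0$. For non-white noise, (\ref{nonzero}) and Theorem~\ref{riesz} give $C'=C$, and then $V'=V$.
\end{proof}

\subsection{Computation of the Optimal Filter}\label{sec-algo}

Algorithm 3.5 of~\cite{lh} produces feasible filters $C^{(0)},C^{(1)},\dots$, with output spectra $S_n=|C^{(n)}+H|^2$. It takes $C^{(n+1)}$ to be a minimizer of $\int S_n/|C+H|^2$ over feasible filters $C$. Theorem 3.6 of~\cite{lh} states that a subsequence that converges pointwise, with no loss of power in the limit, tends to the optimal filter. Identity (\ref{gap}) gives more.

\begin{thm}\label{algo}
Suppose that the noise is not white and that $C^\star$ is an optimal filter. Then every sequence produced by the algorithm converges to $C^\star$ in $\mathcal L_2$.
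\end{thm}

\begin{proof}
Let $S$, $\lambda$ and $w$ belong to $(C^\star,0)$, and put $a_n=\int S_n/S_{n+1}$. The choice of $C^{(n+1)}$ gives $a_n\le\int S_n/S$. By (\ref{gap}) and $\log x\le x-1$,
$$
\lambda\Bigl(P-\int|C^{(n)}|^2\Bigr)+\int w|C^{(n)}-C^\star|^2\le1-a_n\le\int\log S_{n+1}-\int\log S_n.
$$
The numbers $\int\log S_n$ are finite by Theorem~\ref{riesz}, and bounded above. Summing over $n$ shows that both nonnegative terms on the left tend to $0$. Every weak limit point $C$ of the bounded sequence $C^{(n)}$ thus satisfies $\sqrt w\,(C-C^\star)=0$, so it equals $C^\star$ by (\ref{nonzero}) and Theorem~\ref{riesz}. Hence $C^{(n)}\to C^\star$ weakly. Since also $\int|C^{(n)}|^2\to P=\int|C^\star|^2$, the convergence is in norm.
\end{proof}

\subsection{The Optimal Filter for ARMA($k$) Gaussian Channels}\label{sec-arma}

From now on,
\begin{equation}\label{noise}
H=\frac AQ,\qquad A(z)=\prod_{t=1}^k(1+\alpha_tz),\qquad Q(z)=\prod_{t=1}^k(1+\beta_tz),
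\end{equation}
with all $|\alpha_t|,|\beta_t|<1$. In this section, superscripts in parentheses denote derivatives in $z$.

\begin{thm}[Theorem 3.9 of~\cite{lh}]\label{arma}
Let the noise be non-white and given by (\ref{noise}). Then $C_{FB}$ is achieved by a unique filter, and this filter has the form
\begin{equation}\label{form}
C(z)=\sum_{i=1}^l\sum_{j=1}^{m_i}\frac{y_{ij}z^j}{(1-x_iz)^j},
\end{equation}
where the $x_i\in\D$ are distinct, $m_i\ge1$, $\sum_im_i\le k$, $y_{ij}\in\mathbb C$ and $y_{im_i}\ne0$. A filter of this form is optimal if and only if, with $f=C+H$, the following hold.
\begin{enumerate}
\item[i)] Power:
$$
\sum_{i=1}^l\sum_{j=1}^{m_i}\sum_{p=1}^l\sum_{q=1}^{m_p}\frac{y_{ij}y_{pq}}{(q-1)!}\left.\left(\frac{z^{j-1}}{(1-x_iz)^j}\right)^{(q-1)}\right|_{z=x_p}=P.
$$
\item[ii)] Roots: the zeros of $f$ in $\overline\D$ are $x_1,\dots,x_l$, with multiplicities $m_1,\dots,m_l$. Equivalently, all $x_i\neq0$ and, for some $r_1,\dots,r_k\in\D$,
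\begin{equation}\label{product}
f(z)=\frac{R(z)}{Q(z)}\prod_{i=1}^l\left(\frac{1-z/x_i}{1-x_iz}\right)^{m_i},\qquad R(z)=\prod_{t=1}^k(1-r_tz).
\end{equation}
\item[iii)] Strong orthogonality: for some $\lambda>0$ and all $1\le i\le l$, $1\le j\le m_i$,
$$
\frac1{(m_i-j)!}\left.\left(\frac{(z-x_i)^{m_i}}{f(z)}\right)^{(m_i-j)}\right|_{z=x_i}=\lambda y_{ij}.
$$
\item[iv)] Output spectrum: with the same $\lambda$, on $\partial\D$,
$$
\lambda\ge\frac1{|f|^2}=\left|\frac QR\right|^2\prod_{i=1}^l|x_i|^{2m_i}.
$$
\end{enumerate}
When these conditions hold,
\begin{equation}\label{capacity}
C_{FB}=-\log\prod_{i=1}^l|x_i|^{m_i}.
\end{equation}
\end{thm}

\begin{proof}
On $\partial\D$, every filter satisfies $\overline{C(z)}=C(1/z)$. In terms of $C(1/z)$, the form (\ref{form}) is just the partial fraction expansion
\begin{equation}\label{pf}
C(1/z)=\sum_{i=1}^l\sum_{j=1}^{m_i}\frac{y_{ij}}{(z-x_i)^j}.
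\end{equation}

\emph{Step 1: $V=0$.} Let $(C,V)$ be the unique optimal pair. On $\partial\D$, the functions $z^k\overline A$ and $z^k\overline Q$ are polynomials in $z$. Multiplying (\ref{key}) by $z^k|Q|^2$ gives
\begin{equation}\label{T}
T\triangleq z^k|Q|^2wS=fU,\qquad U\triangleq Q\,\bigl(\lambda z^k\overline A-z^k\overline Q\,g\bigr)\in\mathcal H_2.
\end{equation}
So $T$ is causal. Since $z^{-k}T$ is real, the Fourier coefficients of $T$ satisfy $t_{2k-j}=\overline{t_j}$. Hence $T=\sum_{j=0}^{2k}t_jz^j$ is a polynomial, and it is nonzero by (\ref{nonzero}). It follows that $w>0$ almost everywhere, so $V=0$ by (\ref{water}).

Moreover, $T$ has at most $k$ zeros in $\D$, counted with multiplicity. Indeed, if it vanishes to order $s$ at $0$, then it has degree $2k-s$, and its other $2k-2s$ zeros are symmetric under $x\mapsto1/\overline x$.

\emph{Step 2: the form of $C$.} Now $S=|f|^2$, so $g=1/f-\lambda\overline C$. By (\ref{T}),
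$$
\lambda T\overline C=U-Tg,
$$
which is causal. In other words, $\sum_jt_jc_{n+j}=0$ for all $n\ge1$. So the Laurent series of $T(z)C(1/z)$ in $|z|>1$ has no negative powers, and it is a polynomial $N(z)$.

The rational function $N/T=C(1/z)$ is analytic in $|z|>1$ and vanishes at infinity. It has no pole on $\partial\D$, where it equals $\overline C\in\mathcal L_2$. Its poles are therefore among the zeros of $T$ in $\D$, with total order at most $k$. Its partial fraction expansion is (\ref{pf}).

\emph{Step 3: the four conditions.} Let $C$ be any filter of the form (\ref{form}). Then $f$ is rational and analytic near $\overline\D$, and $f(0)=1$. By Lemma~\ref{kkt} with $V=0$, the filter is optimal if and only if $\int|C|^2=P$ and, for some $\lambda>0$,
\begin{equation}\label{short}
\lambda|f|^2\ge1\text{ on }\partial\D,\qquad\frac1{f(z)}-\lambda C(1/z)\text{ has no pole in }\D.
\end{equation}

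The integral $\int|C|^2$ is the sum of the residues of $z^{-1}C(z)C(1/z)$ in $\D$. By (\ref{pf}), this sum is
$$
\sum_{p,q}\frac{y_{pq}}{(q-1)!}\bigl(C(z)/z\bigr)^{(q-1)}\Big|_{z=x_p},
$$
which is the left side of i). The first part of (\ref{short}) is the inequality in iv), and it excludes zeros of $f$ on $\partial\D$. The second part says that the principal parts of $1/f$ in $\D$ are $\lambda$ times those in (\ref{pf}). Agreement of the poles and their orders is ii), and agreement of the coefficients is iii).

It remains to check the explicit expressions. The polynomial $fQ\prod_i(1-x_iz)^{m_i}$ has degree at most $k+\sum_im_i$, equals $1$ at $0$, and has the same zeros as $f$ in $\overline\D$. This shows that the two forms of ii) are equivalent. The equality in iv) follows from (\ref{product}): on $\partial\D$ we have $|1-z/x|=|1-\overline xz|/|x|$, and conjugation permutes the poles of (\ref{pf}) and preserves their orders, because $C$ has real coefficients. Finally, Jensen's formula gives $\int\log S_Z=0$ and $\int\log|f|=-\sum_im_i\log|x_i|$, so (\ref{sup}) becomes (\ref{capacity}).
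\end{proof}

\begin{rem}\label{compare}
In~\cite{lh}, Condition iii) is written in expanded form. By (\ref{product}), $(z-x_i)^{m_i}/f=u_ih$, where
$$
u_i=\prod_{s\ne i}(z-x_s)^{-m_s},\qquad h=\frac QR\prod_{s=1}^l(-x_s)^{m_s}(1-x_sz)^{m_s}.
$$
Leibniz's rule turns iii) into $(j-1)!\,h_{ij}(x_i)=\lambda y_{ij}$, where
$$
h_{ij}=\sum_{p=j}^{m_i}\frac{\binom{p-1}{j-1}}{(p-1)!\,(m_i-p)!}\,u_i^{(m_i-p)}h^{(p-j)}
$$
is the function defined there. The arXiv text of~\cite{lh} has $(j-1)!$ on the other side of this equation, and it omits $1/(q-1)!$ in i). These slips have no effect when all $m_i\le2$, but they must be corrected in general. For instance, without the factor $1/(q-1)!$, the filter $z^3$ would be assigned power $2$.
\end{rem}

\begin{rem}
Filters have real coefficients, here as in~\cite{lh}, but this need not be imposed when solving i)--iv) over $\mathbb C$. Given ii), the equality in iv) says that $\prod_i\bigl((1-\overline{x_i}z)/(1-x_iz)\bigr)^{m_i}$ has modulus $1$ on $\partial\D$. It equals $1$ at $0$, so it is constant by the maximum principle. Hence the $x_i$, with their multiplicities, are closed under conjugation. Then
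$$
\bigl(C(z)-\overline{C(\overline z)}\bigr)\prod_i(1-x_iz)^{m_i}=\bigl(f(z)-\overline{f(\overline z)}\bigr)\prod_i(1-x_iz)^{m_i}
$$
is a polynomial of degree at most $\sum_im_i$. It vanishes at $0$, and to order at least $m_i$ at each $x_i\neq0$. So it is zero, and $C$ has real coefficients.
\end{rem}

\section{An Example}\label{sec-example}

\begin{exmp}
Let $H(z)=(1+\alpha z)/(1+\beta z)$, with distinct $\alpha,\beta\in(-1,1)$. By Theorem~\ref{arma}, the optimal filter is $yz/(1-xz)$ with $x$ and $y$ real. Conditions i) and ii) give $y^2=P(1-x^2)$ and $xy=-(1-x^2)H(x)$, so
\begin{equation}\label{quartic}
Px^2=(1-x^2)H(x)^2.
\end{equation}
Conversely, for any root $x\in(-1,1)$ of (\ref{quartic}), the choice $y=-(1-x^2)H(x)/x$ gives a filter of power $P$ with $f(x)=0$. Its rate is at least $-\log|x|$ by Jensen's formula. Hence $C_{FB}=-\log|x|$, where $x$ is the root in $(-1,1)$ of least modulus.

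If $\alpha>\beta$, then $H$ is positive and increasing on $(-1,1)$. Any positive root $x$ is then accompanied by a root in $(-x,0)$, by the intermediate value theorem. So the root of least modulus is negative. In the same way, it is positive if $\alpha<\beta$. This is the formula of Theorem 5.3 of~\cite{kim}.
\end{exmp}

\end{document}
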